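# Heegaard Distance Without the Classification of Splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hempel proved that Heegaard splittings of Seifert fibered and toroidal 3-manifolds have distance at most two, and that the distance of a general splitting can be arbitrarily large. The Seifert case has depended on the Moriah–Schultens classification of splittings. We prove it directly. One thin position argument makes the splitting surface meet a fiber and a vertical annulus efficiently, and the required curve is then found in the intersection. The same argument handles tori and lens spaces. We also give a short, elementary proof that the distance is unbounded.

**0. Introduction.** In this paper $M$ is a closed, connected, oriented 3-manifold and $(S;V,W)$ is a Heegaard splitting of $M$ of genus $g\ge 2$. Let $d$ be the distance in the curve complex of $S$, in which two isotopy classes of essential simple closed curves are adjacent if they have disjoint representatives. A *meridian* of $V$ is an essential simple closed curve in $S$ which bounds a disk in $V$. The *distance* $d(V,W)$ of the splitting is the least distance from a meridian of $V$ to a meridian of $W$.

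Section 3 contains a new proof of the following result of Hempel [He].

**Theorem.** *If $M$ is Seifert fibered or contains an incompressible torus, then $d(V,W)\le 2$.*

The toroidal case is short, and is also due to Thompson [T], following Kobayashi [K1]. The difficulty lies with the Seifert manifolds which contain no incompressible torus. Hempel quotes the theorem of Moriah and Schultens [MS] that irreducible splittings are vertical or horizontal, and then examines the two types. That classification builds on work of Boileau and Otal [BiO] and of Schultens [Su], and for lens spaces on Bonahon and Otal [BnO]. The later treatments we know of, such as [Sc] and [QZ], also rest on it.

We use none of these classifications. The only theorems on Heegaard splittings that we quote are Haken's lemma and, for the single manifold $S^3$, Waldhausen's theorem.

The idea of comparing $S$ with a 2-complex built on a core curve or a fiber goes back to [BnO], [BiO] and [MS]. Thin position is due to Gabai [G]. The labelling of levels by meridians comes from Rubinstein and Scharlemann [RS], and related combinations of these methods appear in [B] and [R]. Two points appear to be new.

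1. We measure the width of a knot only between a level carrying a meridian of $V$ and a level carrying a meridian of $W$, and we let these levels move. A single minimization then removes inessential arcs and meridian circles together (section 2).
2. We find a curve within distance one of both handlebodies directly from the resulting position, without identifying the splitting (section 3).

In section 4 we prove the complementary result of [He].

**Theorem.** *In each genus $g\ge2$ there are splittings of closed, oriented 3-manifolds of arbitrarily large distance.*

The proof in [He], credited there to Luo and Kobayashi [K2], uses pseudo-Anosov maps and a theorem of Masur on the limit set of a handlebody. Constructions by Dehn twists are due to Evans [E], Lustig and Moriah [LM], and Yoshizawa [Y]. Section 4 follows their strategy, in particular Yoshizawa's doubling of the distance. Its contribution is brevity: measuring twisting at infinity, as in [MM], avoids any analysis of normal positions of curves.

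**1. Preliminaries.** Say that an essential curve $c\subset S$ is *near* $V$ if it can be isotoped off some meridian of $V$. If one curve is near both $V$ and $W$, then $d(V,W)\le2$. The following is standard.

**1.1 Lemma.** *An essential curve $c\subset S$ is near $V$ if either*

*(i) $c$ is a boundary component of a properly embedded annulus $A\subset V$ which is not parallel into $S$, or*

*(ii) some meridian of $V$ crosses $c$ exactly once.*

*Proof.* (i) If $A$ is compressible, then $c$ is a meridian. Otherwise $A$ is boundary compressible, because $V$ is a handlebody. A boundary compression gives a disk which can be pushed off $A$. This disk is essential since $A$ is not parallel into $S$.

(ii) The boundary of a regular neighborhood of the two curves bounds a disk in $V$, and is essential since $g\ge2$. ∎

Besides Dehn's lemma we use the following classical facts. For (2) and (3) see [J, Chapter VI] or [Ht, §§1.2, 2.1].

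**1.2 Facts.**

(1) If $M$ is reducible [H] or is $S^3$ [W], then $d(V,W)=0$.

(2) An irreducible, closed, orientable Seifert manifold with no incompressible torus is $S^3$, is a lens space, or fibers over $S^2$ with exactly three singular fibers. In the last case its fundamental group is not cyclic.

(3) An orientable Seifert manifold $E$ over a disk is irreducible. If it has at least two singular fibers, then $\partial E$ is incompressible. A properly embedded, two-sided, incompressible surface in $E$ whose components have negative Euler characteristic is isotopic to a surface transverse to the fibers, and so cuts $E$ into products.

**2. Thin position.** Let $K\subset M$ be a knot. A *spanning surface* for $K$ is obtained from a compact, connected, orientable surface properly embedded in the exterior of $K$, with nonempty boundary transverse to the meridians of $K$, by extending it radially to $K$. Thus the interior of a spanning surface $F$ is embedded in $M-K$, and $\partial F\to K$ is a covering map. We also allow $K=\emptyset$, and then $F$ is a closed, connected, orientable surface in $M$. We regard the arcs and circles of $F\cap S$ as lying in the abstract surface $F$.

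**2.1 Theorem.** *Suppose that $d(V,W)\ge2$, that $K$ bounds no embedded disk in $M$, and that $F$ is a spanning surface for $K$. After an isotopy of $K\cup F$, one of the following holds.*

*(i) $K$ is an essential curve in $S$, and $S-K$ is incompressible in $M-K$.*

*(ii) $K$ and $F$ are transverse to $S$, no arc of $F\cap S$ cuts a disk from $F$, and every circle of $F\cap S$ which bounds a disk in $F$ also bounds a disk in $S$.*

*Proof.* Fix a bicollar of $S$ with levels $S_t$. Let $V_t$ and $W_t$ be the handlebodies below and above $S_t$.

A *position* is a triple $(K',a,b)$ with the following properties.

- $K'$ is isotopic to $K$ and is in general position with respect to the levels, and $a<b$ are regular values of the height on $K'$.
- There are disjoint disks $D_a,D_b\subset M-K'$ such that $\partial D_a$ is a meridian of $V_a$ and $\partial D_b$ is a meridian of $W_b$. Each disk is transverse to the corresponding level along its boundary.

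The interiors of the disks are allowed to cross the levels. Positions exist, since a knot can be isotoped off any two disjoint disks.

The critical values of $K'$ divide $(a,b)$ into intervals on which $|K'\cap S_t|$ is constant. Let $n$ be the largest of these constants, and let $k$ be the number of intervals on which it is attained. Choose a position with $(n,k)$ lexicographically least, and call its knot $K$ again. Let $J$ be an interval on which $n$ is attained. The bottom of $J$ is $a$ or the height of a minimum of $K$. The top of $J$ is $b$ or the height of a maximum.

We now place $F$, keeping $K$ fixed. Any two disjoint disks in the connected manifold $M-K$ can be carried to any other two by a compactly supported isotopy. So we may assume $D_a\cup D_b\subset \operatorname{Int}F$. If $J$ begins at a minimum of $K$, rotate $F$ about $K$ near that point so that one sheet of $F$ rises from it. If $J$ ends at a maximum, make one sheet descend from it. Finally, perturb $F$, carrying along the interiors of $D_a$ and $D_b$, so that its tangencies with the levels in $J$ are finite in number, nondegenerate, and at distinct heights.

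Let $t\in J$ with $S_t$ transverse to $F$. Call a component of $F\cap S_t$ *low* if it is either

- a circle which bounds a disk in $F$ and is a meridian of $V_t$, or
- an arc which cobounds a disk in $F$ with an arc of $\partial F$ lying in $V_t$.

Define *high* in the same way using $W_t$. By the placement of $F$, levels near the bottom of $J$ contain a low component, and levels near the top contain a high one.

Suppose some transverse level $S_t$, $t\in J$, contains neither kind. Then (ii) holds for $S_t$. Indeed, if an arc cut a disk from $F$, an outermost such arc would be low or high. If a circle bounded a disk in $F$ and were essential in $S_t$, take an innermost such circle. The circles inside it bound disks in $S_t$, so it is null-homotopic in $V_t$ or in $W_t$. By Dehn's lemma it would be low or high.

We may therefore assume that every transverse level in $J$ contains a low or a high component. Then there is a $t\in J$ such that either $S_t$ is transverse to $F$ and contains both kinds, or $S_t$ has one tangency, with low components just below $t$ and high components just above. Push $F$ slightly to its two sides, keeping its boundary on $K$. This gives copies $F^-$ and $F^+$ such that $F^-,F,F^+$ have disjoint interiors. Pushing $F$ upward at a tangency has the same effect on $F\cap S_t$ as lowering $t$. So in both situations we can name the copies so that $F^-\cap S_t$ has a low component $\alpha^-$ and $F^+\cap S_t$ has a high component $\alpha^+$.

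These are not both circles, since $d(V,W)\ge2$. If $\alpha^+$ is an arc, it cobounds an embedded disk in $F^+$ with a component $\beta^+$ of $K\cap W_t$, and we can isotope $\beta^+$ across this disk to $\alpha^+$. The arc $\beta^+$ meets each level of $J$ above $t$ twice. If $\alpha^-$ is an arc, define $\beta^-\subset V_t$ similarly. These isotopies miss $D_a$ and $D_b$.

*One circle and one arc.* By symmetry let $\alpha^-$ be the circle. Replace $\beta^+$ by $\alpha^+$ and push this arc slightly below $S_t$, obtaining a knot $K'$. The disk bounded by $\alpha^-$ in $F^-$ is disjoint from $K'$ and from $D_b$. So $(K',t,b)$ is a position. Above $S_t$ we have only deleted $\beta^+$. Hence the intersection number has dropped on all of $J\cap(t,b)$ and has risen nowhere in $(t,b)$. This contradicts minimality.

*Two arcs with at most one common endpoint.* Replace $\beta^\pm$ by $\alpha^\pm$. If the arcs are disjoint, push $\alpha^+$ slightly below $S_t$ and $\alpha^-$ slightly above it, giving each a single critical point. If they share an endpoint, tilt $\alpha^+\cup\alpha^-$ to be monotone. We get a position $(K',a,b)$ in which the intersection number has dropped throughout $J$ and has risen nowhere. This again contradicts minimality.

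*Two arcs with both endpoints in common.* Here $n>0$, and $K=\beta^+\cup\beta^-$ is isotopic to the simple closed curve $\alpha^+\cup\alpha^-\subset S_t$. Move $K$ to this curve, which is essential because $K$ bounds no disk. Suppose $S_t-K$ has a compressing disk $D$ in $M-K$, say in $V_t$. Since $K$ is essential in $S_t$, so is $\partial D$. Push $K$ into $\operatorname{Int}V_t-D$. Then $D$ and a meridian disk of $W_{t'}$, for any $t'>t$, give a position with $n=0$, a contradiction. So (i) holds. ∎

**3. Seifert manifolds.** We begin with a consequence of 1.1.

**3.1 Lemma.** *Let $H$ be a connected, nonplanar subsurface of $S$. Suppose that each of $V$ and $W$ contains a product $H\times I$ which has $H\times0=H$ and meets $S$ in $H\times\partial I$. Then $d(V,W)\le2$.*

*Proof.* Take simple closed curves $c,c'\subset\operatorname{Int}H$ which cross once. In either handlebody the annulus $c\times I$ meets the curve $c'\times\frac12$ once. So it is nonseparating, and hence not parallel into $S$. By 1.1(i), $c$ is near both handlebodies. ∎

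Suppose now, for a contradiction, that $M$ is Seifert fibered or contains an incompressible torus, and that $d(V,W)\ge3$. By 1.2, $M$ is irreducible and one of the following cases occurs. In each we choose $K$ and a spanning surface $F$, and put $X=K\cup F$.

(I) $M$ contains an incompressible torus. Let $F$ be this torus and $K=\emptyset$.

(II) $M$ is a lens space with $\pi_1(M)$ finite and nontrivial. Write $M$ as a union of two solid tori. Let $K$ be the core of one, and let $F$ be a meridian disk of the other, extended radially to $K$. Then $M-X$ is an open ball.

(III) $M$ fibers over $S^2$ with three singular fibers. Let $K$ be one of them, of multiplicity $p\ge2$. Take a simple loop in $S^2$ which passes through the image of $K$ and separates the other two singular points. Let $F$ be the annulus lying over this loop. Each component of $\partial F$ covers $K$ with degree $p$, and $M-X$ consists of two open solid tori.

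In all cases $M-K$ is irreducible. Also $K$ bounds no disk: in (II) it generates $\pi_1(M)$, and in (III) its exterior has incompressible boundary.

However $X$ is isotoped, *it meets $S$*. In (I) this is because a handlebody has free fundamental group. In the other cases, if $X$ missed $S$, one of the handlebodies would lie in a component of $M-X$. Each handlebody carries $\pi_1(M)$, so this group would be trivial in (II) and cyclic in (III).

Call $X$ *taut* if $K$ and $F$ are transverse to $S$ and no arc or circle of $F\cap S$ cuts a disk from $F$.

**3.2 Lemma.** *$X$ can be isotoped to be taut. When it is taut, no component of $X\cap S$ lies in a disk in $S$.*

*Proof.* Apply 2.1. Suppose (i) holds, and let $E$ be the exterior of $K$. The components of the incompressible surface $S\cap E$ have positive genus and nonempty boundary. By 1.2(3) this surface cuts $E$ into products, and 3.1 gives $d(V,W)\le2$. So (ii) holds.

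Call a circle of $F\cap S$ *trivial* if it bounds a disk in $F$. We claim that whenever (ii) holds, the only components of $X\cap S$ which lie in disks in $S$ are the trivial circles. In (I) this follows from incompressibility. In (II) there are no other components. In (III), if $K\cap S=\emptyset$, the other components are core circles of $F$. These are isotopic to regular fibers, and they bound no disks because their exteriors have incompressible boundary.

There remains (III) with $K\cap S\neq\emptyset$. The arcs of $F\cap S$ span $F$ and cut it into rectangles, so there are no core circles. In $M$ the arcs form a graph $\Gamma$ with vertex set $K\cap S$. Orient the fibers of $M$ coherently. The two sides of a rectangle which lie in $\partial F$ then run in the same direction, each from one vertex to the next along $K$. So we can slide each vertex along $K$ to the next vertex, and each arc across a rectangle to the next arc. This shows that

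$$X\text{ is the mapping torus of a homeomorphism of }\Gamma. \tag{$*$}$$

Let $G$ be a component of $\Gamma$. Since $X$ is connected, $\pi_1(X)$ is generated by $\pi_1(G)$ and one more element. The map $\pi_1(X)\to\pi_1(M)$ is onto, because $M$ is obtained from a regular neighborhood of $X$ by filling in solid tori. As $\pi_1(M)$ is not cyclic, $G$ cannot lie in a disk. This proves the claim.

If there are trivial circles, choose one which bounds an innermost disk $\delta\subset S$. By the claim, $\operatorname{Int}\delta$ misses $X$. The circle also bounds a disk $D\subset F$, and the sphere $\delta\cup D$ bounds a ball in $M-K$. The connected set $X-D$ lies outside this ball, since it contains $K$ or is a punctured incompressible torus. Pushing $D$ across the ball and just past $\delta$ deletes some trivial circles and changes no other component. Repeating this makes $X$ taut. ∎

**3.3 Theorem.** *If $M$ is Seifert fibered or contains an incompressible torus, then $d(V,W)\le2$.*

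*Proof.* We continue with the assumption $d(V,W)\ge 3$. Choose $X$ taut, with $X\cap S$ having as few components as possible. Then:

(†) *If a properly embedded annulus in $V$ or $W$ misses $X$ and is parallel into $S$ across a solid torus $Z$, then $Z$ misses $X$.*

Otherwise $X$, which is connected and meets $S$, would meet $Z\cap S$. Pushing $Z\cap S$ across $Z$ would delete some components of $X\cap S$ and leave the rest unchanged.

In particular, no component of $F\cap V$ or $F\cap W$ which is an annulus with both boundary curves in $S$ is parallel into $S$. To see this, apply (†) to a copy of the annulus pushed just outside $Z$.

In case (II) a taut $X$ misses $S$, which is impossible.

In case (I) take any circle $c$ of $F\cap S$. It is essential in $S$ by 3.2. By (†) and 1.1(i), the annuli of $F$ on its two sides show that it is near both $V$ and $W$.

Consider case (III) with $K\cap S=\emptyset$, say $K\subset V$. Then $F\cap S$ is a nonempty family of core circles, all essential in $S$. Let $c$ be the one closest to a chosen component of $\partial F$, and let $A\subset F\cap V$ be the annulus between them. The next piece of $F$ beyond $c$ is an annulus in $W$ with both boundary curves in $S$. So $c$ is near $W$.

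A regular neighborhood $U$ of $K\cup A$ in $V$ is a solid torus. It meets $S$ in an annular neighborhood of $c$ which winds $p$ times around $U$. The frontier of $U$ is an annulus. It is not parallel into $S$ across $U$, since $p\ge2$, nor across the other side, since $S$ is not a torus. By 1.1(i), $c$ is near $V$ as well.

Finally, consider case (III) with $K\cap S\ne\emptyset$. Let $G$ be a component of $\Gamma=X\cap S$, and let $H$ be a regular neighborhood of $G$ in $S$. By $(*)$, the components of $X\cap V$ and $X\cap W$ adjacent to $G$ are products $G\times I$. Their regular neighborhoods in $V$ and $W$ are products $H\times I$ as in 3.1, with $\partial H\times I$ disjoint from $X$. So by 3.1 we may assume that $H$ is planar.

By 3.2, $H$ lies in no disk in $S$. So the components of $\partial H$ which are inessential in $S$ bound disks outside $H$. Adding these disks to $H$ gives a planar surface which is neither a sphere nor a disk. Thus the set $\mathcal C$ of components of $\partial H$ which are essential in $S$ has at least two members. If it has exactly two, they are isotopic in $S$.

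*At most one member of $\mathcal C$ fails to be near $V$.* Suppose that $c$ and $c'$ both fail. By 1.1(i) the annuli $c\times I$ and $c'\times I$ in $V$ are parallel into $S$, across solid tori $Z$ and $Z'$. By (†) these solid tori miss $X$. So they lie on the sides of the annuli away from $H\times I$, and are therefore disjoint. Take an arc $\gamma\subset H$ from $c$ to $c'$. The rectangle $\gamma\times I$, together with a meridian disk of $Z$ and one of $Z'$, forms a disk in $V$ whose boundary crosses $c$ once. By 1.1(ii), $c$ is near $V$, a contradiction.

The same holds for $W$. If $\mathcal C$ has three or more members, one of them is therefore near both handlebodies. If it has two, they are isotopic, so neither can be the sole exception for $V$ or for $W$. Again we have a curve near both handlebodies, contrary to $d(V,W)\ge 3$. ∎

**4. Splittings of large distance.** In this section we fix only the handlebody $V$ and its boundary $S$. Give $S$ a hyperbolic metric and take all curves to be simple closed geodesics. Fix a pants decomposition $P$ consisting of meridians of $V$. A *seam* is an isotopy class of arcs joining two different boundary circles in one of the pairs of pants. A curve is *seamed* if every seam occurs among the arcs into which $P$ cuts it. This is Kobayashi's notion of full type [K2].

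**4.1 Lemma.** *Seamed curves exist, and a seamed curve crosses every meridian of $V$. In particular no meridian of $V$ is seamed.*

*Proof.* Take disjoint arcs, one for each seam. Each curve of $P$ has two endpoints on each side, and we join these across it to get a multicurve. If the two strands crossing some curve of $P$ lie in different components, rejoin them with a half twist. This merges the two components. When no such move remains, the three seams of each pair of pants lie in one component, so the multicurve is connected. It forms no bigon with $P$, so its geodesic representative is seamed.

A seamed curve crosses each curve of $P$. Any other meridian crosses $P$. Intersect a disk it bounds with disjoint disks bounded by $P$, and take an outermost arc. This shows that the meridian contains an essential arc in some pair of pants with both ends on one boundary circle. Such an arc crosses the seam joining the other two circles. ∎

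Let $y$ be a curve. Fix an oriented lift $\tilde y\subset\mathbb H^2$, and let $\sigma$ be the covering translation which generates its stabilizer and moves it forward. The endpoints of $\tilde y$ divide the circle at infinity into a left and a right open arc. Identify each with $\mathbb R$ by orthogonal projection to $\tilde y$, scaled so that $\sigma$ adds $1$. If a curve $c$ crosses $y$, choose a lift of $c$ crossing $\tilde y$, with left endpoint $u$ and right endpoint $v$, and put $\tau_y(c)=v-u$. The following holds for any choices of lifts.

**4.2 Lemma.** *Let $c$ and $c'$ cross $y$.*

*(i) If $c$ and $c'$ are disjoint or equal, then $|\tau_y(c)-\tau_y(c')|\le1$.*

*(ii) Let $T$ be the product of the Dehn twists, all in the appropriate sense, along the components of a multicurve containing $y$. Then $|\tau_y(T^mc)-\tau_y(c)-m|\le3$ for all $m$.*

*(iii) If $y$ is seamed, there is a constant $C$, depending only on $y$, such that $c$ is seamed whenever $|\tau_y(c)|>C$.*

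*Proof.* (i) The lift with endpoints $(u,v)$ crosses none of the lifts with endpoints $(u'+j,v'+j)$, $j\in\mathbb Z$. So no integer lies strictly between $u-u'$ and $v-v'$.

(ii) Remove the twisting annuli from $S$, and consider the two lifted complementary regions adjacent to $\tilde y$. Some lift of $T^m$ is the identity on the left region and equals $\sigma^m$ on the right one. On the left arc at infinity this lift preserves order. It fixes an ideal point of the left region and all integer translates of that point, so it moves every point by less than $1$. In the same way, on the right arc it differs from translation by $m$ by less than $1$. By (i), changing the lift of $T^mc$ costs at most $1$ more.

(iii) Take a finite sequence of consecutive lifts of curves of $P$ crossed by $\tilde y$, extending over more than one period. If $|v-u|$ is large, a $\sigma$-translate of the lift of $c$ has its endpoints close to those of $\tilde y$. It then crosses the same sequence of lifts. So $c$ contains every seam that $y$ does. ∎

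**4.3 Theorem.** *For every $n$ there is a handlebody $W$ with boundary $S$ such that $d(V,W)\ge n$.*

*Proof.* Say that a pants decomposition $Q$ has *depth* $k$ if its curves are seamed and have distance at least $k$ from every meridian of $V$. Apply a high power of the twist along one seamed curve to $P$. By 4.2(ii), (iii) and 4.1, the result has depth $2$.

Suppose $Q$ has depth $k\ge2$. Let $T$ be the product of the twists along $Q$, and let $C$ be the largest of the constants in 4.2(iii) for the curves of $Q$. By 4.1, every meridian $x$ of $V$ crosses every $y\in Q$ and has $|\tau_y(x)|\le C$. Hence $\tau_y(T^mx)\ge m-C-3$. Fix $m>2C+2k+1$, and let $W$ be the handlebody whose meridians are the images under $T^m$ of those of $V$. Since $T$ fixes the curves of $Q$, they also have distance at least $k$ from every meridian of $W$.

Suppose $c_0,\dots,c_\ell$ is a path from a meridian of $V$ to a meridian of $W$ with $\ell\le2k-2$. Let $y\in Q$. If every $c_i$ crossed $y$, then 4.2(i) would give $m-2C-3\le\ell$, contrary to the choice of $m$. So $d(c_i,y)\le1$ for some $i$. This forces $i\ge k-1$ and $\ell-i\ge k-1$, and so $i=k-1$.

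Thus the single curve $c_{k-1}$ crosses no curve of the pants decomposition $Q$, and so belongs to $Q$. But its distance from the meridian $c_0$ is less than $k$, a contradiction. Hence $d(V,W)\ge2k-1$.

The curves of $T^m(P)$ are meridians of $W$. They are seamed by 4.2(iii), since $m-C-3>C$. So $T^m(P)$ has depth $2k-1>k$, and the theorem follows by induction. ∎
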